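\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{parskip}

\title{Rational Curves and Widths of Complements of Skeleta}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{hyp}[prop]{Hypothesis}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\maketitle

\begin{abstract}
We bound the Gromov width of the complement of the skeleton of an arbitrarily singular polarising divisor, in a monotone and symplectically rationally connected projective manifold, in terms of the rational curves through a point. In projective space, the skeleton is a barrier whenever the affine complement is not covered by affine lines. For every weighted hyperplane arrangement, in every dimension, we show that the width equals the largest multiplicity of the divisor. For other divisors in projective space the multiplicity is still a lower bound, but we show that equality can fail, even when the log canonical threshold is large.
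\end{abstract}

\section{Introduction}
\subsection{Background}
Since Gromov's non-squeezing theorem (\cite{Gro}), the size of a symplectic manifold has commonly been measured by the balls it contains.

\begin{defn}[Gromov Width]
Write $B(c)=\{\pi|z|^2\leq c\}\subset\C^n$. The Gromov width $W_G(M)$ of a symplectic $2n$-manifold is the supremum of those $c$ for which $B(c)$ embeds symplectically in $M$.
\end{defn}

\begin{defn}[Barrier]
We call a compact set $L\subset M$ a barrier when deleting it strictly lowers the Gromov width.
\end{defn}

Biran (\cite{Biran}, with hypotheses removed by Lu in \cite{Lu}) proved that $W_G(M\setminus L)\leq 1/k$ when $L$ is the skeleton of the complement of a smooth hypersurface dual to $k[\omega]$. Exact widths are known for the complements of the Clifford torus (\cite{BC}) and of Markov pinwheels in $\CP^2$ (\cite{Bre}), and for complements of certain unions of product tori in four-dimensional balls (\cite{Hind}).

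For a singular divisor, $M\setminus L$ is no longer a disc bundle, and its width can be large; see the discussion in \cite{OS}. The closest work to ours is that of Gathercole (\cite{Ga}). He uses neck stretching and index estimates to bound the width for divisors with a suitable local model, under a numerical condition $\tilde\sigma_{crit}\leq0$. His main examples are hyperplane arrangements, and he proves that his bound is attained for generic line arrangements containing two coordinate lines. We remove both the local model and the numerical condition, strengthen the bound, and determine the width for all arrangements.

\subsection{Symplectic Setting}
Let $M$ be a projective manifold of dimension $n$, with complex structure $J_0$ and K\"ahler form $\omega$. Let $D=\sum_i\kappa_iD_i$, with real $\kappa_i>0$, be a divisor Poincar\'e dual to $[\omega]$, and let $X$ be the complement of its support. Nothing is assumed about the singularities of $D$.

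We normalise $d^c$ so that $dd^c\log|z|^2=\delta_0$ on $\C$. There is a unique function $\varphi:M\to[-\infty,0]$ with maximum $0$ and
\begin{equation}\label{PL}
dd^c\varphi=[D]-\omega.
\end{equation}
Thus $\theta_0=-d^c\varphi$ is a primitive of $\omega|_X$.

\begin{defn}[Admissible Primitive]
Let $\theta$ differ from $\theta_0$ by an exact form, and let $Z^t$ be its Liouville flow. We call $\theta$ admissible if $Z^t$ is defined on $X$ for all $t\leq 0$, and $X_\tau=Z^{\log\tau}(X)$ is relatively compact in $X$ for all $\tau\in(0,1)$. For $\sigma\in[0,1)$ we then set
\begin{equation}
K_\sigma=\bigcap_{\tau>\sigma}X_\tau,\qquad W_\sigma=M\setminus K_\sigma.
\end{equation}
The skeleton is $L=K_0$, so that $W_0=M\setminus L$.
\end{defn}

We show in Section \ref{models} that $\theta_0$ is admissible, and that $W_G(W_\sigma)$ is the same for all admissible primitives. When $H^1(M;\R)=0$ these include the adapted primitives of \cite{Ga}, where $W_\sigma$ is written $\{\rho^0>\sigma\}$.

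\begin{hyp}\label{rc}
We have $c_1(M)=\gamma[\omega]$ for some $\gamma>0$, and $A\in H_2(M;\mathbb Z)$ is a class for which some genus-$0$ Gromov--Witten invariant $\langle pt,pt,a_1,\dots,a_k\rangle_A$ is non-zero.
\end{hyp}

We always give $\CP^n$ the Fubini--Study form for which a line has area $1$. Then Hypothesis \ref{rc} holds with $\gamma=n+1$ and $A$ the class of a line.

\subsection{Algebro-geometric Setting}
Our upper bound measures how much of its intersection with $D$ a rational curve is unable to concentrate at a single point.

\begin{defn}[Affine Intersection Number]
For a holomorphic map $v:\CP^1=\C\cup\{\infty\}\to M$ with $v(0)\in X$, let
\begin{equation}
I(v)=\sum_{p\in\C}\ord_p v^*D,
\end{equation}
omitting the contribution of $\infty$. For $y\in X$ let
\begin{equation}
\mu_\sigma(y)=\inf_v\big(\sigma\,\omega(v)+(1-\sigma)I(v)\big),
\end{equation}
where $v$ ranges over the non-constant maps with $v(0)=y$.
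\end{defn}

Since $I(v)\leq\omega(v)$, the number $\mu_\sigma(y)$ is non-decreasing in $\sigma$, and is at most the area of any rational curve through $y$.

We write $\kappa_0=\min_i\kappa_i$ and $\mult(D)=\max_p\sum_i\kappa_i\mult_pD_i$. We write $\lambda$ for the log canonical threshold of $D$, the largest number such that $(M,\lambda D)$ is log canonical.

\subsection{Statement of Results}
\begin{thm}\label{T:1}
Under Hypothesis \ref{rc}, for every $y\in X$ and $\sigma\in[0,1)$,
\begin{equation}
W_G(W_\sigma)\leq\omega(A)-\mu_\sigma(y).
\end{equation}
\end{thm}

To compare this with \cite{Ga}, let $N_M$ be the minimal Chern number, and put $\sigma_{crit}=1-\lambda/\gamma$. For the divisors in $\CP^n$ treated in \cite{Ga}, this is the number $\tilde\sigma_{crit}$.

\begin{thm}\label{T:2}
Assume Hypothesis \ref{rc} and $\sigma_{crit}\leq0$, and let $\nu=1-\sigma_{crit}N_M$. Then
\begin{equation}\label{lctbound}
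W_G(W_\sigma)\leq\omega(A)-\frac{\sigma N_M}{\gamma}-(1-\sigma)\max\left\{\frac{\nu}{\lambda},\lceil\nu\rceil\kappa_0\right\}.
\end{equation}
In particular, for $M=\CP^n$ and $\lambda\geq n+1$ we have $W_G(W_\sigma)\leq(1-\sigma)n/\lambda$.
\end{thm}

With $\gamma=\frac12$, the second entry of the maximum gives the bound of \cite[Theorem 1]{Ga}, with $\kappa_0$ in place of a constant $\kappa_{\min}\leq\kappa_0$. That theorem is stated for symplectic subvarieties, and asks only for the existence of holomorphic spheres through pairs of points. We work with algebraic divisors, and use the Gromov--Witten condition named there as sufficient.

In projective space we also have a lower bound.

\begin{thm}\label{T:3}
Let $M=\CP^n$. For every $D$, every $y\in X$ and every $\sigma\in[0,1)$,
\begin{equation}
(1-\sigma)\mult(D)\leq W_G(W_\sigma)\leq(1-\sigma)(1-\mu_0(y)).
\end{equation}
If some point of $X$ lies on the image of no non-constant morphism $\mathbb A^1\to X$, then $L$ is a barrier, and $W_G(\CP^n\setminus L)\leq1-\kappa_0$.
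\end{thm}

For arrangements the two bounds coincide.

\begin{thm}\label{T:4}
Let $D=\sum_i\kappa_iH_i$ be any hyperplane arrangement in $\CP^n$, with positive weights of sum $1$. Then
\begin{equation}
W_G(W_\sigma)=(1-\sigma)\max_{p\in\CP^n}\sum_{i:\,p\in H_i}\kappa_i.
\end{equation}
In particular, $L$ is a barrier if and only if $\bigcap_iH_i=\emptyset$.
\end{thm}

\begin{cor}[Hyperplanes of Equal Weight]
Consider $\ell$ hyperplanes of weight $1/\ell$, and let $k$ be the largest number of them with a common point. Then $W_G(\CP^n\setminus L)=k/\ell$.
\end{cor}

So the bound $n/\ell$ of \cite{Ga} for generic arrangements is attained in every dimension. For the braid arrangement, where $\ell=\binom{n+2}{2}$ and $k=\binom{n+1}{2}$, the width is $\frac{n}{n+2}$, while the earlier bound is $1-\frac{4}{(n+1)(n+2)}$. For lines with $(\ell,k)=(6,4)$ the width is $\frac23$, and the earlier bound is $\frac56$. The cases $(4,3)$ and $(5,4)$, which are outside the range of \cite{Ga}, are barriers too.

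\begin{cor}[Toric Fibres]
Let $T=\{|z_i|^2=b_i\|z\|^2,\ 0\leq i\leq n\}\subset\CP^n$, where $b_i>0$ and $\sum b_i=1$. Then $W_G(\CP^n\setminus T)=1-\min_ib_i$.
\end{cor}

Indeed, $T$ is the skeleton of $\theta_0$ for $D=\sum b_i\{z_i=0\}$. Theorems \ref{T:2} and \ref{T:3} also determine the width whenever $\lambda\geq n+1$ and $\mult(D)=n/\lambda$. For instance:

\begin{cor}[Plane Curves with Ordinary Singularities]
Let $D$ be $1/d$ times a reduced plane curve of degree $d$ whose singularities are ordinary multiple points. If their largest multiplicity $k$ satisfies $2\leq k\leq 2d/3$, then $W_G(\CP^2\setminus L)=k/d$.
\end{cor}

Here $\lambda=2d/k$. These results, together with Biran's, suggest that $W_G(\CP^n\setminus L)$ might equal $\mult(D)$ for every divisor. This is false, and it remains false under the condition $\sigma_{crit}\leq0$.

\begin{thm}\label{T:5}
\begin{enumerate}
\item There is a conic with a tangent line in $\CP^2$ such that, for all positive weights, $W_G(\CP^2\setminus L)=1>\mult(D)$.
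\item There is a $\mathbb Q$-divisor in $\CP^4$ with $\sigma_{crit}\leq0$ and $W_G(\CP^4\setminus L)>\mult(D)$.
\end{enumerate}
\end{thm}

We do not obtain a formula for arbitrary $D$. In particular, for a smooth hypersurface of degree $d\geq n+1$, Theorem \ref{T:2} gives only $n/d$, whereas Biran's bound is $1/d$.

The proof of Theorem \ref{T:1} uses no Reeb orbits. We push the ball very close to $D$, and study spheres through $y$ and the centre of the ball. The almost-complex structure depends on the domain: it is adapted to the ball near one pole, and equals $J_0$ near the other. In the limit the second half of the sphere becomes an algebraic curve, to which positivity of intersections applies. Algebraic curves were extracted from pseudoholomorphic ones in a related way by McLean (\cite{McL}), and normalising a sphere by the area of a fixed disc goes back to Hofer and Viterbo (\cite{HV}).

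\section{K\"ahler Models for $W_\sigma$}\label{models}
\subsection{Admissible Primitives}
For $C>0$, let $P_C=\{\varphi\geq-C\}$ and $N_C=M\setminus P_C$. The compact sets $P_C$ exhaust $X$.

\begin{lem}
The primitive $\theta_0$ is admissible, and its backward flow preserves each $P_C$.
\end{lem}
\begin{proof}
The Liouville field is a positive multiple of $-\nabla\varphi$. This gives the second claim, and backward completeness.

For the rest we use a log resolution, as in \cite[Section 4]{Sei}. In local coordinates on the resolution, $\varphi=\sum_je_j\log|z_j|^2$ plus a smooth function, with $e_j>0$. The pullback of $\omega$ is bounded above by a smooth metric. Hence near $D$ we have $|d\varphi|\geq b\max_j|z_j|^{-1}\geq b'e^{-a\varphi}$, for positive constants $a,b,b'$. So along the backward flow, $e^{2a\varphi}$ increases at a rate bounded away from zero as long as the trajectory is near $D$. Thus each $X_\tau$ lies in some $P_C$.
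\end{proof}

For any admissible primitive and $\tau<\tau'$ we have $\overline{X_\tau}\subset X_{\tau'}$. Consequently $K_\sigma$ is compact, and a compact subset of $W_\sigma$ misses $X_\tau$ for some $\tau\in(\sigma,1)$. Also $K_\sigma=Z^{\log\tau}(K_{\sigma/\tau})$ for $\tau>\sigma$.

\begin{lem}
The number $W_G(W_\sigma)$ does not depend on the admissible primitive.
\end{lem}
\begin{proof}
Let $\theta$ and $\tilde\theta=\theta+df$ be admissible, and mark the objects associated to $\tilde\theta$ with a tilde. A ball in $W_\sigma$ misses $X_\tau$ for some $\tau>\sigma$. For $0\leq s\leq-\log\tau$, the maps $g_s=Z^{-s}\circ\tilde Z^s$ are embeddings of $\tilde X_\tau$, and
\[
g_s^*\theta=\tilde\theta-e^{-s}d(f\circ\tilde Z^s).
\]
They therefore form an exact isotopy, starting at the inclusion and ending with image $X_\tau$. Cutting off its Hamiltonian gives a Hamiltonian diffeomorphism of $M$ taking $\tilde K_\sigma$ into $X_\tau$. The inverse takes the ball into $\tilde W_\sigma$. Now exchange $\theta$ and $\tilde\theta$.
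\end{proof}

From now on we use $\theta_0$.

\subsection{Concentrating $\omega$ near $D$}
\begin{lem}\label{moser}
Let $\tau\in(0,1)$ and $\chi\in C^\infty(M)$. Suppose that $\omega+dd^c\chi$ is K\"ahler, and that $\chi-(1-\tau)\varphi$ is constant near $P_C$. Then there is a symplectomorphism $(M,\omega+dd^c\chi)\to(M,\omega)$ equal to $Z^{\log\tau}$ on $P_C$.
\end{lem}
\begin{proof}
Apply Moser's method to $\omega_s=\omega+s\,dd^c\chi$, with the primitive $d^c\chi$. On $P_C$ we have $d^c\chi=-(1-\tau)\theta_0$, so there the Moser field is $\frac{1-\tau}{1-s(1-\tau)}$ times the Liouville field. Flow backwards from $s=1$ to $s=0$. This preserves $P_C$, and the coefficient has integral $-\log\tau$.
\end{proof}

Fix a smooth convex function $G$ with $G(s)=0$ for $s\leq-1$ and $G(s)=s$ for $s\geq1$. Thus $0\leq G'\leq1$. Given $\tau\in(0,1)$, define
\begin{equation}
\chi_C=(1-\tau)\big(G(\varphi+C+2)-C-2\big),\qquad\omega_C=\omega+dd^c\chi_C.
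\end{equation}
The function $\chi_C$ is smooth on $M$, lies between $-(1-\tau)(C+2)$ and $0$, and equals $(1-\tau)\varphi$ near $P_C$. By \eqref{PL},
\begin{equation}
\omega_C=\tau\omega+(1-\tau)\big((1-G')\omega+G''d\varphi\wedge d^c\varphi\big)\geq\tau\omega,
\end{equation}
with equality on $P_C$. Since $Z^{\log\tau}(P_C)\subset X_\tau$, Lemma \ref{moser} has the following consequence.

\begin{cor}\label{push}
If $B(c)$ embeds in $W_\sigma$, there is $\tau\in(\sigma,1)$ such that $B(c)$ embeds in $(N_C,\omega_C)$ for every $C>0$.
\end{cor}

\section{Areas of Holomorphic Spheres}\label{areas}
In this section we fix $y\in X$, $\tau\in(0,1)$ and $E>0$. We use Gromov compactness, removal of singularities and the mean value inequality as in \cite[Chapters 4 and 5]{MS}.

\begin{defn}[Standard Families]
Let $R\geq1$. A family $J=(J_z)_{z\in\CP^1}$ of $\omega_C$-compatible almost-complex structures is $(R,C)$-standard if $J_z=J_0$ on all of $M$ when $|z|\leq R$, and $J_z=J_0$ on $P_C$ for every $z$.
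\end{defn}

These families form a contractible space, containing the constant family $J_0$.

A $J$-stable map $\mathbf u$ consists of a parametrised $J$-holomorphic sphere $u$, its principal component, together with trees of $J_z$-holomorphic spheres attached at finitely many points $z$. We say it is \emph{based at $y$} if it has a marked point over $z=0$ which maps to $y$.

Fix a smooth function $\beta:\CP^1\to[0,1]$, supported in the unit disc and equal to $1$ on $\{|z|\leq\frac12\}$. Define
\begin{equation}
\Theta(\mathbf u)=\int\beta\,u^*\omega+\sum_z\beta(z)\,\omega(\text{tree at }z).
\end{equation}
This is continuous under Gromov convergence. Fix $\eta>0$ smaller than the $\omega$-area of every non-constant $J_0$-holomorphic sphere, and below the threshold in the mean value inequality for $(\omega,J_0)$. If $J$ is standard, $\mathbf u$ is based at $y$ and $\Theta(\mathbf u)\leq\eta$, then there are no non-constant bubbles over $\{|z|\leq\frac12\}$, and
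\begin{equation}\label{grad}
u(0)=y,\qquad|du|\leq b_0\ \text{ on }\{|z|\leq\tfrac14\}.
\end{equation}
Here $b_0$ depends only on $(M,\omega,J_0)$.

We have no control over $J$ inside $N_C$. Nevertheless, a sphere cannot meet $N_C$ along every circle.

\begin{lem}\label{circle}
For each $R\geq1$, the following holds for all sufficiently large $C$. Let $J$ be $(R,C)$-standard, and let $\mathbf u$ be a $J$-stable map based at $y$, with $\omega_C$-area at most $E$ and $\Theta(\mathbf u)\leq\eta$. Then $u(\{|z|=r\})\subset P_C$ for a set of $r\in(2R,3R)$ of positive measure.
\end{lem}
\begin{proof}
Implied constants in this proof are independent of $C$, $J$ and $\mathbf u$. Let $f=G(\varphi\circ u+C-2)$, a smooth function on $\CP^1$. It vanishes near $u^{-1}(\overline{N_C})$, and elsewhere $u$ is $J_0$-holomorphic. Therefore $dd^cf=m_+-m_-$, where
\[
m_+=G''\,d(\varphi\circ u)\wedge d^c(\varphi\circ u),\qquad m_-=G'\,u^*\omega
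\]
are non-negative measures. They have the same mass by Stokes' theorem. This mass is at most $E/\tau$, because $\omega_C=\tau\omega$ on $P_C$.

Let $\delta(z,w)\leq1$ be the chordal distance on $\CP^1$, and let $\bar f$ be the mean of $f$. Green's formula reads
\begin{equation}\label{green}
f(z)=\bar f+\int\log\delta(z,w)^2\,d(m_+-m_-)(w).
\end{equation}
In particular $\|f-\bar f\|_{L^1}=O(1)$. By \eqref{grad}, $f\geq C-O(1)$ on a fixed disc around $0$. Hence $\bar f\geq C-O(1)$.

The contribution of $-m_-$ to \eqref{green} is non-negative, and $\delta(z,w)\geq\delta(|z|,|w|)$. So
\[
\min_{|z|=r}f\geq\bar f+\int\log\delta(r,|w|)^2\,dm_+(w).
\]
The average of $\log\delta(r,|w|)^2$ over $r\in(2R,3R)$ is bounded below uniformly in $w$, by a constant depending on $R$. For large $C$, the average of the left side is therefore positive. Finally, $f(z)>0$ implies $u(z)\in P_C$.
\end{proof}

\begin{lem}\label{area}
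Let $\mu<\mu_\tau(y)$. There exist $R_0,C_0$ such that the following holds whenever $R\geq R_0$ and $C\geq C_0$. Let $J$ be $(R,C)$-standard, and let $\mathbf u$ be a $J$-stable map based at $y$, with $\omega_C$-area at most $E$ and $\Theta(\mathbf u)=\eta$. Then the part of $\mathbf u$ over $\{|z|<R\}$ has $\omega_C$-area greater than $\mu$.
\end{lem}
\begin{proof}
Otherwise there are counterexamples $\mathbf u_j$ with $R_j,C_j\to\infty$. Over $\{|z|<R_j\}$ they are $J_0$-holomorphic, with $\omega$-area at most $E/\tau$. A subsequence therefore converges over compact subsets of $\C$ to a holomorphic map $v$ with finitely many bubble trees, of total area $b$ say. The map $v$ extends over $\infty$. The limit has $\Theta=\eta$, so $v(0)=y$ by \eqref{grad}. In particular $v^{-1}(D)$ is finite.

Choose $r$ so that $\{|z|<r\}$ contains all the bubble points and all the points of $v^{-1}(D)\cap\C$. For large $j$, we have $\chi_{C_j}=(1-\tau)\varphi$ near $u_j(\{|z|=r\})$. By Stokes' theorem and \eqref{PL}, the $\omega_{C_j}$-area of $\mathbf u_j$ over $\{|z|\leq r\}$ converges to
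\begin{equation}
b+\int_{|z|\leq r}v^*\omega+(1-\tau)\int_{|z|=r}v^*d^c\varphi
=b+\tau\int_{|z|\leq r}v^*\omega+(1-\tau)I(v).
\end{equation}
This is at most $\mu$, so letting $r\to\infty$ gives $b+\tau\omega(v)+(1-\tau)I(v)\leq\mu$.

If $v$ is non-constant, this contradicts the definition of $\mu_\tau(y)$. If $v$ is constant, then $\Theta=\eta$ forces a non-constant bubble tree, which is attached at the point $y$. Some non-constant bubble then passes through $y$, so $b\geq\mu_\tau(y)$, again a contradiction.
\end{proof}

\section{Upper Bounds}
\subsection{Counting Spheres}
We recall the facts about Gromov--Witten invariants that we need. Assume Hypothesis \ref{rc}, and equip $M$ with one of the forms $\omega_C$, which is monotone and symplectomorphic to $\omega$. Let $x\neq y$ be points of $M$.

By the divisor axiom we may assume $k\geq1$, and by the fundamental class axiom each $a_i$ has positive codimension. After passing to multiples, represent the $a_i$ by generic smooth maps $\Gamma_i$ from closed oriented manifolds, missing $x$ and $y$.

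For $t\in(0,\infty)$ and a domain-dependent $J$, a \emph{solution} is a $J$-holomorphic sphere $u$ in class $A$ with
\begin{equation}
u(0)=y,\qquad u(t)\in\Gamma_1,\qquad u(\infty)=x,
\end{equation}
together with $k-1$ freely moving marked points mapping to $\Gamma_2,\dots,\Gamma_k$.

For two domain-dependent structures $J',J''$, a \emph{pair} consists of a $J'$-sphere $u'$ and a $J''$-sphere $u''$, of total class $A$, with
\begin{equation}
u'(0)=y,\qquad u'(\infty)=u''(0),\qquad u''(1)\in\Gamma_1,\qquad u''(\infty)=x.
\end{equation}
The free marked points may lie on either sphere. We set $\Theta(u',u'')=\Theta(u')$.

\begin{enumerate}
\item[(F1)] For generic data, solutions form a finite signed set, whose count is $\langle pt,pt,a_1,\dots,a_k\rangle_A$. A generic path of data $(J,t)$ gives a compact oriented one-dimensional cobordism. The same finiteness and cobordism statements hold for pairs with a fixed class $[u']$, as $(J',J'')$ varies (\cite[Chapters 6 and 7]{MS}).
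\item[(F2)] Suppose $J'$ and $J''$ are generic, and agree with a single domain-independent structure near the node. For large $t$, use $J'_z$ on $\{|z|\leq\sqrt t\}$ and $J''_{z/t}$ on $\{|z|\geq\sqrt t\}$. Then gluing is a sign-preserving bijection from pairs to solutions, and each glued solution converges to its pair as $t\to\infty$. This is the gluing theorem, as used to prove the splitting axiom in \cite[Chapter 10]{MS}.
\end{enumerate}

\subsection{Rational Curves through a General Point}
The inequality \eqref{logfree} below is standard (compare \cite[Section 5]{KM}). We need a weighted form of it.

\begin{lem}\label{general}
If $y\in X$ is very general, then every non-constant $v:\CP^1\to M$ with $v(0)=y$ satisfies
\begin{equation}
(K_M+\lambda D)\cdot v\leq-2+\sum_{p\in v^{-1}(D)}\min\{1,\lambda\ord_pv^*D\}.
\end{equation}
\end{lem}
\begin{proof}
Take a log resolution $\pi:\tilde M\to M$ which is an isomorphism over $X$, and let $F=\sum F_j$ be the reduced preimage of $D$. Write $\pi^*(K_M+\lambda D)=K_{\tilde M}+\sum d_jF_j$. Then $d_j\leq\min\{1,\lambda\ord_{F_j}\pi^*D\}$.

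The non-constant maps $\tilde v:\CP^1\to\tilde M$ with $\tilde v(0)\in X$ form countably many irreducible families, on each of which the homology class and the number $s=\#\tilde v^{-1}(F)$ are constant. A very general point lies only on families sweeping out a dense set.

In such a family, choose a small $(n-1)$-dimensional disc $T$ so that the evaluation map $e:\CP^1\times T\to\tilde M$ is generically a local isomorphism, and $e^{-1}(F)$ consists of $s$ disjoint sections. Pulling back logarithmic $n$-forms gives a non-zero map from $e^*(K_{\tilde M}+F)$ to $K_{\CP^1\times T}$ twisted by these sections. Restricting to a general fibre,
\begin{equation}\label{logfree}
(K_{\tilde M}+F)\cdot\tilde v\leq s-2.
\end{equation}
Applying this to the lift of $v$, we obtain
\[
(K_M+\lambda D)\cdot v\leq-2+\sum_{p\in v^{-1}(D)}\Big(1-\sum_j(1-d_j)\ord_p\tilde v^*F_j\Big).
\]
If $\tilde v(p)\in F_j$, the summand at $p$ is at most $d_j$, and hence at most $\min\{1,\lambda\ord_pv^*D\}$.
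\end{proof}

\subsection{Proof of Main Theorems}
\begin{proof}[Proof of Theorem \ref{T:1}]
Suppose $B(c)$ embeds in $W_\sigma$, with $c>\omega(A)-\mu_\sigma(y)$. Take $\tau>\sigma$ from Corollary \ref{push}, and choose $\mu$ with
\begin{equation}
\omega(A)-c<\mu<\mu_\tau(y).
\end{equation}
Put $E=\omega(A)$. Fix $R$, and then $C$, so large that Lemmas \ref{circle} and \ref{area} apply and $y\in P_C$.

Embed $B(c)$ in $(N_C,\omega_C)$, and let $x$ be its centre. Choose an $\omega_C$-compatible $J_1$ which is the standard structure on the ball and equals $J_0$ on $P_C$. By the Lelong inequality, a connected non-constant $J_1$-holomorphic curve through $x$, with no boundary in the ball, has area at least $c$. Choose an $(R,C)$-standard family $J$ with $J_z=J_1$ for $|z|\geq2R$.

\emph{Step 1: the value $\Theta=\eta$ is excluded.} We make two claims.
\begin{enumerate}
\item[(i)] No $J$-stable map in class $A$, based at $y$ and with a marked point over $\infty$ mapping to $x$, has $\Theta=\eta$.
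\item[(ii)] For any $(R,C)$-standard family, no stable map based at $y$ of area at most $\omega(A)-c$ has $\Theta=\eta$.
\end{enumerate}
Claim (ii) is immediate from Lemma \ref{area}. For (i), Lemma \ref{circle} gives $r>2R$ such that $u(\{|z|=r\})\subset P_C$ and no tree is attached on this circle. The part over $\{|z|\geq r\}$ is $J_1$-holomorphic, passes through $x$, and has its boundary outside the ball. So it has area at least $c$. The part over $\{|z|<R\}$ has area greater than $\mu$. This is impossible, as $c+\mu>\omega(A)$.

\emph{Step 2: a vanishing count.} Since $y\notin\Gamma_1$, the estimate \eqref{grad} gives $t_0>0$ such that no $J$-stable map based at $y$ with $\Theta\leq\eta$ has $u(t_0)\in\Gamma_1$.

Consider solutions for $t\in[t_0,\infty)$, using small generic perturbations of $J$. For large $t$ we take these to be glued as in (F2), from small perturbations $J'$ of $J$ and $J''$ of $J_1$. As the perturbations tend to zero, any sequence of solutions or pairs has a subsequence converging to a $J$-stable map as in (i). So for sufficiently small perturbations, no solution or pair has $\Theta=\eta$. For the same reason, no solution at $t_0$ has $\Theta\leq\eta$.

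By (F1), the signed count of solutions with $\Theta<\eta$ is thus zero for all $t$. Let $N_{A'}$ be the signed count of pairs with $[u']=A'$ and $\Theta<\eta$. By (F2),
\begin{equation}\label{zero}
\sum_{A'}N_{A'}=0.
\end{equation}

\emph{Step 3: evaluating the count.} In any pair, $u''$ is non-constant because $x\notin\Gamma_1$. For $J''$ close to $J_1$, compactness and the Lelong inequality give $\omega(u'')\geq c$. So only classes with $\omega(A')\leq\omega(A)-c$ contribute to \eqref{zero}, and there are finitely many of them.

Fix such a class $A'$. Deform $J$ to $J_0$ through $(R,C)$-standard families, and let $J'$ follow a small generic perturbation of this path, leaving $J''$ fixed. Pairs are cut out by a fibre product, so $J'$ and $J''$ need no longer agree at the node. By (ii) and compactness, no pair along the path has $\Theta=\eta$. Hence $N_{A'}$ is unchanged.

If $A'\neq0$, there is no $J_0$-stable map in class $A'$ through $y$, since it would have area at least $\mu_\tau(y)>\omega(A')$. By compactness there are no pairs at the end of the path, so $N_{A'}=0$.

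If $A'=0$, then $u'$ is constant at $y$, has $\Theta=0$, and carries no free marked points. So $u''$ is a solution for $t=1$, and $N_0=\langle pt,pt,a_1,\dots,a_k\rangle_A\neq0$. This contradicts \eqref{zero}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:2}]
Let $y$ be very general, and let $v$ be non-constant with $v(0)=y$. Then $\omega(v)\geq N_M/\gamma$, and $(K_M+\lambda D)\cdot v=(\lambda-\gamma)\omega(v)\geq-\sigma_{crit}N_M$. The point $\infty$ contributes at most $1$ in Lemma \ref{general}, so
\[
\sum_{p\in\C}\min\{1,\lambda\ord_pv^*D\}\geq\nu.
\]
It follows that $I(v)\geq\nu/\lambda$. It also follows that $v|_\C$ meets $D$ in at least $\lceil\nu\rceil$ points, so $I(v)\geq\lceil\nu\rceil\kappa_0$. Theorem \ref{T:1} now gives \eqref{lctbound}. For $\CP^n$ we have $N_M=\gamma=n+1$ and $\nu=\lambda-n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:3}]
Every rational curve has area at least $1$, so $\mu_\sigma(y)\geq\sigma+(1-\sigma)\mu_0(y)$. The upper bound follows from Theorem \ref{T:1}. If $y$ lies on no non-constant morphism $\mathbb A^1\to X$, then each $v|_\C$ meets $D$, so $\mu_0(y)\geq\kappa_0$. The lower bound is Proposition \ref{lower} below.
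\end{proof}

\begin{proof}[Proof of Theorem \ref{T:4}]
Let $v$ have degree $e\geq1$, with $v(0)\in X$. It meets each $H_i$ exactly $e$ times with multiplicity. If $v(\infty)\notin H_i$, all of these intersections occur in $\C$. Hence
\[
I(v)\geq e\sum_{i:\,v(\infty)\notin H_i}\kappa_i\geq1-\mult(D).
\]
So $1-\mu_0(y)\leq\mult(D)$, and the two bounds in Theorem \ref{T:3} agree.
\end{proof}

\section{Ball Embeddings}
\subsection{Balls at Multiple Points}
We construct balls by gluing K\"ahler potentials. This technique is familiar from the relation between balls and Seshadri constants (\cite{MP}, \cite{WN}); for embeddings obtained from singular divisors in dimension four, see \cite{Op}. The point to check here is that the balls avoid $K_\sigma$.

\begin{lem}\label{glue}
Let $0\leq\sigma<\tau<1$. Let $h_j$ be smooth functions on $M$, uniformly bounded above, with $\omega+dd^ch_j$ K\"ahler. Suppose $B(c)$ embeds in $(U_j,\omega+dd^ch_j)$ for open sets $U_j\subset M$ satisfying
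\begin{equation}\label{criterion}
\sup_{U_j}\big((1-\tau)\varphi-h_j\big)\longrightarrow-\infty.
\end{equation}
Then $B(c)$ embeds in $W_\sigma$.
\end{lem}
\begin{proof}
Choose $C$ with $K_{\sigma/\tau}\subset P_C$. Choose a constant $b$ so that $g_j=(1-\tau)\varphi+b-h_j$ exceeds $1$ on $P_{C+1}$ for all $j$. For large $j$ we have $g_j<-1$ on $U_j$, so $U_j$ misses $P_C$.

The function $\chi=h_j+G(g_j)$ equals $h_j$ on $U_j$ and near $D$, and equals $(1-\tau)\varphi+b$ near $P_C$. The form
\[
\omega+dd^c\chi=(1-G')(\omega+dd^ch_j)+G'\tau\omega+G''dg_j\wedge d^cg_j
\]
is K\"ahler. Lemma \ref{moser} carries the ball to one which misses $Z^{\log\tau}(P_C)\supset K_\sigma$.
\end{proof}

\begin{prop}\label{lower}
If $M=\CP^n$, then $W_G(W_\sigma)\geq(1-\sigma)\mult(D)$.
\end{prop}
\begin{proof}
Let $m=\mult(D)\leq1$. Take affine coordinates $z$ centred at a point of multiplicity $m$, with $\omega=dd^c\log(1+|z|^2)$. Near this point, $\varphi\leq m\log|z|^2+O(1)$. Fix $\tau\in(\sigma,1)$, $0<a<(1-\tau)m$ and $T>0$. For $\epsilon\in(0,1)$ put
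\[
h_\epsilon=a\log\left(\epsilon+\frac{|z|^2}{1+|z|^2}\right),\qquad U_\epsilon=\{|z|^2<T\epsilon\}.
\]
The function $h_\epsilon$ is smooth on $\CP^n$, and
\[
\omega+dd^ch_\epsilon=(1-a)\omega+a\,dd^c\log\big(\epsilon+(1+\epsilon)|z|^2\big)
\]
is a convex combination of two Fubini--Study forms.

A $U(n)$-invariant K\"ahler form on a round ball is identified with a standard open ball by a radial map. The capacity of this ball is the area of a complex line through the centre, which for $U_\epsilon$ exceeds $aT/(1+T)$.

On $U_\epsilon$ we have $(1-\tau)\varphi-h_\epsilon\leq((1-\tau)m-a)\log\epsilon+O(1)$, so \eqref{criterion} holds as $\epsilon\to0$. Thus $W_G(W_\sigma)\geq aT/(1+T)$. Now let $T\to\infty$, $a\to(1-\tau)m$ and $\tau\to\sigma$.
\end{proof}

\begin{lem}\label{sum}
Let $D=\epsilon D'+(1-\epsilon)D''$, where $0<\epsilon<1$ and $D',D''$ are effective and dual to $[\omega]$. Marking the objects associated to $D'$ with a prime, we have $W_G(M\setminus L)\geq W_G(W'_{1-\epsilon})$.
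\end{lem}
\begin{proof}
By Corollary \ref{push}, a ball in $W'_{1-\epsilon}$ embeds in $(N'_C,\omega+dd^c\chi'_C)$ for some $\tau'>1-\epsilon$ and all $C$. On $N'_C$ we have $\varphi\leq-\epsilon C+O(1)$ and $\chi'_C\geq-(1-\tau')(C+2)$. Choose $\tau>0$ with $(1-\tau)\epsilon>1-\tau'$. Then \eqref{criterion} holds as $C\to\infty$, and we apply Lemma \ref{glue} with $\sigma=0$.
\end{proof}

\subsection{Balls Larger than the Multiplicity}
\begin{proof}[Proof of Theorem \ref{T:5}(1)]
Let $D=\kappa_1\{z_0=0\}+\kappa_2\{2z_0z_2=z_1^2\}$, with $\kappa_1+2\kappa_2=1$. Then $\mult(D)=1-\kappa_2$.

In the chart $z_0=1$, put $S=1+|z_1|^2+|z_2|^2$ and $g=2z_2-z_1^2$. Up to a constant, $\varphi=\kappa_2\log|g|^2-\log S$. Its critical points satisfy
\[
\frac{\bar z_1}{S}=-\frac{2\kappa_2z_1}{g},\qquad\frac{\bar z_2}{S}=\frac{2\kappa_2}{g}.
\]
These equations imply $(|z_1|^2+2|z_2|^2)/S=2\kappa_2<1$. If $z_1\neq0$, taking absolute values gives $|z_2|=1$, which makes this ratio equal to $1$. So $z_1=0$, and the critical set is the circle $\{z_1=0,\ |z_2|^2=\kappa_2/(1-\kappa_2)\}$, on which $\varphi$ attains its maximum.

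A forward trajectory in $L$ accumulates at a critical point, and $\varphi$ is non-increasing along it. So $L$ is this circle. It lies in the line $\{z_1=0\}$, whose complement is an open ball of capacity $1$.
\end{proof}

For the second example, write the points of $\CP^4$ as $[w:z]$, with $w\in\C^3$ and $z\in\C^2$. Using the complex bilinear dot product, let
\begin{equation}
Q(z)=\big(z_0^2-z_1^2,\ i(z_0^2+z_1^2),\ 2z_0z_1\big),\qquad D'=\tfrac13\{w\cdot Q(z)=0\}.
\end{equation}
This cubic is smooth where $z\neq0$. It has multiplicity $2$ at each point of $\{z=0\}$, because the components of $Q$ are linearly independent. So $\mult(D')=\frac23$.

\begin{prop}\label{cubic}
For every $\sigma\in[0,1)$, we have $W_G(W'_\sigma)>\frac23(1-\sigma)$.
\end{prop}
\begin{proof}
Let $c=\frac23(1-\sigma)$. Rotation of $z$ is a circle action preserving $D'$ and $\theta_0$, with moment map $H=|z|^2/(|w|^2+|z|^2)$. Its generator $\xi$ satisfies $\theta_0(\xi)=H-\frac23$. Since $\xi$ commutes with the Liouville field, $Z^t$ multiplies $H-\frac23$ by $e^t$. As $H\geq0$, we obtain
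\begin{equation}\label{level}
K'_\sigma\subset\{H\geq c\}\setminus D'.
\end{equation}

The reduced space at level $c$ is $\CP^2\times\CP^1$, with the form $(1-c)\omega_{FS}\oplus c\,\omega_{FS}$. Consider the standard closed ball
\[
B=\{|w_3|^2\geq(1-c)(|w|^2+|z|^2)\}
\]
of capacity $c$. It lies in $\{H\leq c\}$, and meets $\{H=c\}$ exactly in the preimage of the sphere $S_0=\{[e_3]\}\times\CP^1$. We will move $S_0$ into the image of $D'$.

Since $Q\cdot Q=0$, the real and imaginary parts of $Q(z)$ are orthogonal and of the same non-zero length when $z\neq0$. The unit vector $\mathbf n\in\R^3$ in the direction $\operatorname{Re}Q\times\operatorname{Im}Q$ depends only on $[z]$, and satisfies $\mathbf n\cdot Q(z)=0$. For $s\in[0,1]$, let $S_s$ be the graph of
\[
g_s:\CP^1\to\CP^2,\qquad g_s([z])=\big[s\,\mathbf n([z])+i(1-s)e_3\big].
\]
The vectors in brackets have constant norm, and lie in the affine Lagrangian $\R^3+i(1-s)e_3$. So $g_s^*\omega_{FS}=0$. The graphs therefore form an isotopy of embeddings of $\CP^1$, all pulling the reduced form back to $c\,\omega_{FS}$. As $H^1(\CP^1;\R)=0$, this isotopy extends to a Hamiltonian isotopy of the reduced space. The preimage of $S_1$ lies in $D'$.

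Lift the Hamiltonian to $\{H=c\}$, and extend it to a circle-invariant Hamiltonian on $\CP^4$. Its time-one map $\Psi$ preserves $H$. Each point of $\Psi(B)$ either has $H<c$ or lies on $D'$. By \eqref{level}, $\Psi(B)$ misses $K'_\sigma$. Both sets are compact, so $\Psi$ also takes a slightly larger standard ball into $W'_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:5}(2)]
Let $D''$ be $1/d$ times a smooth hypersurface of degree $d$, and let $D=\frac14D'+\frac34D''$. By Lemma \ref{sum} and Proposition \ref{cubic},
\[
W_G(\CP^4\setminus L)\geq W_G(W'_{3/4})>\tfrac16,
\]
and the middle term does not depend on $d$. On the other hand, $\mult(D)\leq\frac16+\frac{3}{4d}$. For large $d$, the width therefore exceeds $\mult(D)$, and $\mult(D)\leq\frac15$.

An effective divisor with multiplicity at most $1$ at every point is log canonical (\cite[Proposition 9.5.13]{Laz}). Hence $\lambda\geq5$, which is the condition $\sigma_{crit}\leq0$.
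\end{proof}

\end{document}
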